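\documentclass[leqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Large Deviations for Greatest Common Divisors]
{A Short Proof of the Large Deviation Principle for Empirical Density of Greatest Common Divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Mehrdad and Zhu proved a large deviation principle for the proportion of coprime pairs
among $n$ random integers from $\{1,\ldots,n\}$. We give a short proof, in which the
superexponential estimate for large primes follows from the pigeonhole principle and a union bound.
No result on the distribution of primes is needed. The same proof covers any prescribed
greatest common divisor and any sampling range that tends to infinity.
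\end{abstract}

\maketitle

\section{Introduction}

Draw $X_{1},\ldots,X_{n}$ independently and uniformly from $\{1,\ldots,N\}$, where
$N=N(n)\rightarrow\infty$. For a fixed $\ell\in\mathbb{N}$, consider the empirical density
\begin{equation}\label{Tn}
T_{n}:=\frac{1}{n^{2}}\sum_{1\leq i,j\leq n}1_{\gcd(X_{i},X_{j})=\ell}.
\end{equation}
It converges in probability to $6/(\pi^{2}\ell^{2})$. This constant is classical; see
Hardy and Wright \cite[Theorem 332]{Hardy} and Diaconis and Erd\H{o}s \cite{Diaconis}.
Gaussian fluctuations were established by Fern\'{a}ndez and Fern\'{a}ndez \cite{Fernandez}.
The main theorem of Mehrdad and Zhu \cite{MZ} is a large deviation principle for $T_{n}$
when $N=n$ and $\ell=1$. They also state the version for $\ell>1$, omitting its proof.

If only the primes up to a fixed $k$ are inspected, the problem reduces to Sanov's theorem.
The difficulty is to show that the remaining primes can be ignored, outside an event of
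superexponentially small probability. In \cite{MZ} this is done by bounding
$\sum_{p>k}Y_{p}^{2}$, where $Y_{p}$ is the number of $X_{i}$ divisible by the prime $p$.
That bound is first proved for a model with independent prime divisors, using Stirling's formula
and the prime number theorem. It is then carried over to the integers in three ranges of primes,
using Mertens' theorem and a coupling.

The sum $\sum_{p>k}Y_{p}^{2}$ counts a pair once for each of its large common prime factors,
which is more than the theorem requires. We count each pair only once. A given pair shares a prime
larger than $k$ with probability at most $1/k$, and disjoint pairs do so independently.
Since all the pairs can be split into $n$ classes of disjoint pairs, the superexponential estimate
follows from a union bound (Lemma \ref{Large}). The dependence between different primes,
which is what makes the estimate in \cite{MZ} hard, never enters. The only outside results we use
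are Sanov's theorem and the Chinese Remainder Theorem.

The plan of truncating the set of primes and applying Sanov's theorem is taken from \cite{MZ}.
Splitting a $U$-statistic into sums of independent terms is an idea of Hoeffding \cite{Hoeffding},
developed in terms of colorings by Janson \cite{Janson}. Large deviation principles for
$U$-statistics with a fixed sampling law were proved by Eichelsbacher and L\"{o}we \cite{EL},
Eichelsbacher and Schmock \cite{ES}, and Liu and Wu \cite{LW}. They do not apply directly here,
because the law of $X_{1}$ changes with $n$. As in \cite[Section 3.3]{LW}, we combine a
superexponential estimate with an entropy inequality. The concluding step is the standard
approximation argument of Dembo and Zeitouni \cite[Theorem 4.2.23]{Dembo}, which we write out in full.
Our contribution is the observation that Hoeffding's splitting, applied to the integers
themselves, replaces all the arithmetic estimates of \cite{MZ}.

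Section \ref{MainSection} describes the rate functions and states the theorems.
Section \ref{LDPProofs} contains three lemmas and the proof.

\section{Main Results}\label{MainSection}

A \emph{good rate function} on $\mathbb{R}$ is a function $I:\mathbb{R}\rightarrow[0,\infty]$
whose level sets $\{I\leq a\}$, $a<\infty$, are compact. We say that $T_{n}$ satisfies a
\emph{large deviation principle} with this rate function if, for all open $G$ and closed $C$,
\begin{equation}\label{LDP}
\liminf_{n\rightarrow\infty}\frac{1}{n}\log\mathbb{P}(T_{n}\in G)\geq-\inf_{G}I,
\qquad
\limsup_{n\rightarrow\infty}\frac{1}{n}\log\mathbb{P}(T_{n}\in C)\leq-\inf_{C}I.
\end{equation}
The infimum of the empty set is $+\infty$, and the letter $p$ always denotes a prime.
Given a reference probability measure $\nu$ on a compact metric space $\Omega$, we write
$\mathcal{M}(\Omega)$ for the probability measures on $\Omega$ with the weak topology, and
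\begin{equation}
H(\mu):=
\begin{cases}
\int_{\Omega}\log\left(\frac{d\mu}{d\nu}\right)d\mu &\text{if $\mu\ll\nu$},
\\
+\infty &\text{otherwise}
\end{cases}
\end{equation}
for the relative entropy of $\mu\in\mathcal{M}(\Omega)$.

We begin with coprime pairs. Let $\Omega:=\prod_{p}\{0,1\}$, and let $\nu$ be the product
measure under which the digit $x_{p}$ equals $1$ with probability $1/p$.
Encode an integer $m$ by the point $\psi(m)\in\Omega$ with digits $\psi_{p}(m):=1_{p|m}$, and put
\begin{equation}
f_{1}(x,y):=1-\max_{p}x_{p}y_{p}.
\end{equation}
Then $f_{1}(\psi(m),\psi(m'))=1$ exactly when $m$ and $m'$ are coprime.
For $N=n$, the following is the main theorem of Mehrdad and Zhu \cite[Theorem 2]{MZ}.

\begin{theorem}\label{LDPThm}
Let $\ell=1$ and $N(n)\rightarrow\infty$. Then $T_{n}$ satisfies a large deviation principle
with the good rate function
\begin{equation}
I_{1}(t)=\inf\left\{H(\mu):\mu\in\mathcal{M}(\Omega),\ \iint f_{1}(x,y)\mu(dx)\mu(dy)=t\right\}.
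\end{equation}
\end{theorem}

For general $\ell$, write $\ell=\prod_{p}p^{\beta_{p}}$. We change only the finitely many digits
with $p|\ell$. Such a digit now ranges over $\{0,1,2\}$, and $\nu$ gives these values the probabilities
\begin{equation}
1-p^{-\beta_{p}},\qquad p^{-\beta_{p}}-p^{-\beta_{p}-1},\qquad p^{-\beta_{p}-1},
\end{equation}
the digits remaining independent. The corresponding digit of an integer $m$ is
$\psi_{p}(m):=1_{p^{\beta_{p}}|m}+1_{p^{\beta_{p}+1}|m}$. Put
\begin{equation}\label{fell}
f_{\ell}(x,y):=
\begin{cases}
1 &\text{if $\min(x_{p},y_{p})=1_{p|\ell}$ for every $p$},
\\
0 &\text{otherwise}.
\end{cases}
\end{equation}
This agrees with $f_{1}$ when $\ell=1$. For $x=\psi(m)$ and $y=\psi(m')$, the condition at $p$
says that the exponent of $p$ in $\gcd(m,m')$ is $\beta_{p}$. Hence
\begin{equation}\label{Encode}
f_{\ell}(\psi(m),\psi(m'))=1_{\gcd(m,m')=\ell}.
\end{equation}
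For $N=n$, the next statement is \cite[Theorem 3]{MZ}.

\begin{theorem}\label{LDPThm2}
Let $\ell>1$ and $N(n)\rightarrow\infty$. Then $T_{n}$ satisfies a large deviation principle
with the good rate function
\begin{equation}
I_{\ell}(t)=\inf\left\{H(\mu):\mu\in\mathcal{M}(\Omega),\ \iint f_{\ell}(x,y)\mu(dx)\mu(dy)=t\right\}.
\end{equation}
\end{theorem}

\begin{remark}
In \cite{MZ} a digit sequence is read as the expansion of a number in $[0,1]$, with the ternary
digits placed first. The sequences ending in an infinite string of $1$'s form a $\nu$-null set,
and the others are in Borel bijection with $[0,1)$. Since only measures $\mu\ll\nu$ contribute
to the infima, our rate functions are exactly those of \cite{MZ}.
\end{remark}

\section{Proof of the Large Deviation Principle}\label{LDPProofs}

We prove both theorems at once. Fix $\ell\geq1$ and write $f=f_{\ell}$ and $I=I_{\ell}$.
Throughout, $k>\ell$ is an integer, so that no prime $p>k$ divides $\ell$.

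\begin{definition}
Let $f^{k}$ be defined as in \eqref{fell}, but with the condition imposed only for $p\leq k$.
For $\mu\in\mathcal{M}(\Omega)$, set
\begin{equation}
F(\mu):=\iint f\,d\mu\,d\mu,\qquad F^{k}(\mu):=\iint f^{k}\,d\mu\,d\mu.
\end{equation}
Finally, let $L_{n}:=\frac{1}{n}\sum_{i=1}^{n}\delta_{\psi(X_{i})}$ and $T_{n}^{k}:=F^{k}(L_{n})$.
\end{definition}

By \eqref{Encode}, $T_{n}=F(L_{n})$. The map $F^{k}$ is continuous, being a polynomial in the
masses of finitely many cylinder sets, which are open and closed.
The difference $f^{k}-f$ takes only the values $0$ and $1$, and it equals $1$ only if
$x_{p}=y_{p}=1$ for some $p>k$. Therefore, if $\mu(x_{p}=1)\leq1/p$ for all $p>k$, then
\begin{equation}\label{Tail}
(\mu\otimes\mu)(f^{k}\neq f)\leq\sum_{p>k}\frac{1}{p^{2}}\leq\frac{1}{k}.
\end{equation}
This applies to $\mu=\nu$. It also applies to the law of $\psi(X_{1})$,
because $\{1,\ldots,N\}$ contains at most $N/p$ multiples of $p$.

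The first lemma is the superexponential estimate.

\begin{lemma}\label{Large}
For all $n$, $N$ and $\epsilon>0$,
\begin{equation}
\mathbb{P}\left(|T_{n}^{k}-T_{n}|>\epsilon\right)\leq n\,2^{n/2}\,k^{-(\epsilon n-1)/2}.
\end{equation}
In particular, this probability is at most $e^{-nr_{k}(\epsilon)+o(n)}$, where
$r_{k}(\epsilon):=\frac{1}{2}(\epsilon\log k-\log2)$ tends to infinity with $k$.
\end{lemma}

\begin{proof}
Call a pair $\{i,j\}$ of distinct indices \emph{bad} if $f^{k}$ and $f$ differ at
$(\psi(X_{i}),\psi(X_{j}))$. By \eqref{Tail}, each pair is bad with probability at most $1/k$.
Sort the pairs into $n$ classes according to the residue of $i+j$ modulo $n$.
Within a class, $i$ determines $j$, so the pairs are disjoint. Thus a class has at most $n/2$ pairs,
and these are bad independently of one another.

Suppose that $|T_{n}^{k}-T_{n}|>\epsilon$. The terms with $i=j$ contribute at most $n$
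to $n^{2}|T_{n}^{k}-T_{n}|$, so there are more than $(\epsilon n^{2}-n)/2$ bad pairs.
Hence some class contains more than $s:=(\epsilon n-1)/2$ bad pairs.
There are at most $n2^{n/2}$ ways to choose a class and a subset of it with more than $s$ pairs.
Each such subset consists entirely of bad pairs with probability at most $k^{-s}$.
A union bound completes the proof.
\end{proof}

The same truncation changes $F$ very little on measures of bounded entropy.

\begin{lemma}\label{Entropy}
If $H(\mu)<\infty$, then
\begin{equation}
0\leq F^{k}(\mu)-F(\mu)\leq\frac{2H(\mu)+1}{\log k}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho=d\mu/d\nu$. In the elementary inequality $uv\leq u\log u-u+e^{v}$, valid for $u\geq0$, take
$u=\rho(x)\rho(y)$ and $v=(f^{k}-f)(x,y)\log k$. Integrating against $\nu\otimes\nu$
and using \eqref{Tail}, we get
\begin{equation*}
\left(F^{k}(\mu)-F(\mu)\right)\log k\leq2H(\mu)-1+\left(1+\frac{k-1}{k}\right)\leq2H(\mu)+1.
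\qedhere
\end{equation*}
\end{proof}

For the small primes we use Sanov's theorem \cite[Section 6.2]{Dembo}, in the following form.
The sets $K_{a}:=\{\mu:H(\mu)\leq a\}$, $a<\infty$, are compact in $\mathcal{M}(\Omega)$. Moreover,
if $\tilde{L}_{n}$ is the empirical measure of $n$ independent points with law $\nu$, then the
bounds \eqref{LDP} hold for $\tilde{L}_{n}$, with $H$ in place of $I$, for all open $G$
and closed $C$ in $\mathcal{M}(\Omega)$.

\begin{lemma}\label{Small}
For fixed $k$, the bounds \eqref{LDP} hold for $T_{n}^{k}$, with
$I^{k}(t):=\inf\{H(\mu):F^{k}(\mu)=t\}$ in place of $I$.
\end{lemma}

\begin{proof}
Let $M:=\prod_{p\leq k}p^{\beta_{p}+1}$. The vector $(\psi_{p}(m))_{p\leq k}$ depends only on
$m$ modulo $M$. If $m$ is uniform modulo $M$, then by the Chinese Remainder Theorem
this vector has the law of $(x_{p})_{p\leq k}$ under $\nu$.
Now $X_{i}$ falls in each residue class with a probability that is within $1/N$ of $1/M$.
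Since $f^{k}$ involves only the digits with $p\leq k$, it follows that for $N>M$
and any $A\subset\mathbb{R}$,
\begin{equation*}
\left(1-\tfrac{M}{N}\right)^{n}\mathbb{P}(F^{k}(\tilde{L}_{n})\in A)
\leq\mathbb{P}(T_{n}^{k}\in A)
\leq\left(1+\tfrac{M}{N}\right)^{n}\mathbb{P}(F^{k}(\tilde{L}_{n})\in A).
\end{equation*}
Both factors are $e^{o(n)}$, because $N\rightarrow\infty$. It remains to apply Sanov's theorem to
the preimages of $G$ and $C$ under the continuous map $F^{k}$.
\end{proof}

The theorems follow by putting the three lemmas together.

\begin{proof}[Proof of Theorems \ref{LDPThm} and \ref{LDPThm2}]
By Lemma \ref{Entropy}, $F^{k}\rightarrow F$ uniformly on each $K_{a}$. Hence the restriction of $F$
to $K_{a}$ is continuous, and $F(K_{a})$ is compact. So is $\{I\leq a\}=\bigcap_{b>a}F(K_{b})$,
which shows that $I$ is a good rate function.

\emph{Lower bound.} Let $G$ be open, and take any $\mu$ with $H(\mu)<\infty$ and $t:=F(\mu)\in G$.
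Choose $\epsilon>0$ with $(t-2\epsilon,t+2\epsilon)\subset G$. Then choose $k$ so large that
$|F^{k}(\mu)-t|<\epsilon$ and $r_{k}(\epsilon)>H(\mu)$. By Lemmas \ref{Small} and \ref{Large},
\begin{align*}
\mathbb{P}(T_{n}\in G)
&\geq\mathbb{P}(|T_{n}^{k}-t|<\epsilon)-\mathbb{P}(|T_{n}^{k}-T_{n}|>\epsilon)
\\
&\geq e^{-nH(\mu)+o(n)}-e^{-nr_{k}(\epsilon)+o(n)}=e^{-nH(\mu)+o(n)}.
\end{align*}
Optimizing over $\mu$ gives the first bound in \eqref{LDP}.

\emph{Upper bound.} Let $C$ be closed and nonempty. We may assume that $\inf_{C}I>0$.
Take $0\leq a<\inf_{C}I$. The compact set $F(K_{a})$ is disjoint from $C$, so its distance from $C$
exceeds $2\epsilon$ for some $\epsilon>0$. Choose $k$ so large that $|F^{k}-F|\leq\epsilon$ on $K_{a}$
and $r_{k}(\epsilon)>a$. Then $F^{k}(K_{a})$ is disjoint from the closed set
$C_{\epsilon}:=\{t:\operatorname{dist}(t,C)\leq\epsilon\}$, so $I^{k}\geq a$ on $C_{\epsilon}$.
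By Lemmas \ref{Small} and \ref{Large},
\begin{equation*}
\mathbb{P}(T_{n}\in C)
\leq\mathbb{P}(T_{n}^{k}\in C_{\epsilon})+\mathbb{P}(|T_{n}^{k}-T_{n}|>\epsilon)
\leq e^{-na+o(n)}.
\end{equation*}
Letting $a\uparrow\inf_{C}I$ gives the second bound in \eqref{LDP}.
\end{proof}

\end{document}
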